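\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\rel}{\overline{\mathcal A}}
\newcommand{\rels}{\overline{\mathcal A}_s}
\newcommand{\M}{\mathcal M}
\newcommand{\Par}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\mass}{\mathbf M}
\newcommand{\aZ}{a_{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent{\tt Step #1}.}

\begin{document}
\title{The relaxed area of the graph of a planar map as a Plateau problem,
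and optimal bounds for a curve discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $L^1$-relaxed area of the graph of any map from a bounded
planar open set to $\R^N$ is the minimum of a parametric Plateau problem,
posed among Sobolev surfaces which project monotonically onto the domain. For
maps jumping on an arc we deduce the upper bound of Bellettini, Paolini and
Tealdi with no hypothesis on the least-area disk spanning the two traces. For
a straight jump far enough from the boundary we find the best bounds in terms
of the traces. Among maps with given Lipschitz traces, the maximum of the
singular part of the area is the least area of a spanning disk, and its
infimum is the least mass of a spanning integral current. Hence the upper bound
is an equality for all these maps if and only if the least-area disk minimizes
mass. For curved jumps we show that this criterion fails, and we give a
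sufficient condition for equality.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be bounded and open. The graph of
$v\in C^1(\Om;\R^N)$ has area
\[
\A(v,\Om)=\int_\Om|\M(\grad v)|\,dx,\qquad
|\M(\grad v)|=\sqrt{\det(I+\grad v^T\grad v)}.
\]
The relaxed area of $u\in L^1(\Om;\R^N)$ is
\[
\rel(u,\Om):=\inf\Big\{\liminf_{k\to\infty}\A(v_k,\Om):\
v_k\in C^1(\Om;\R^N),\ v_k\to u\text{ in }L^1(\Om;\R^N)\Big\}.
\]
If it is finite, then $u$ has bounded variation, and we call
\[
\rels(u,\Om):=\rel(u,\Om)-\int_\Om|\M(\grad u)|\,dx
\]
its singular part; here $\grad u$ is the approximate gradient.

For $N=1$ the singular part is $|D^su|(\Om)$. For $N=2$, Acerbi and Dal Maso
\cite{AD} proved that $\rel(u,\cdot)$ need not be subadditive, as De Giorgi
had conjectured, so that no integral formula is possible. Exact values are
rare. They are known for the symmetric triple junction \cite{BP,Sc} and for
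the vortex map \cite{BES}, and the recent paper \cite{MS} lists these as the
only nontrivial cases that have been computed. A description of the domain of
$\rel$ has also been missing, see \cite{BCS}. More is known when
$L^1$ convergence is replaced by strict convergence in $BV$
\cite{BCS,BCS2,MS}, but this gives a different functional.

Bellettini, Paolini and Tealdi \cite{BPT1} considered maps $u:\Om\to\R^2$
which jump on an arc $J\subset\Om$ and are regular elsewhere. Write the two
traces of $u$ as functions $\gamma^\pm$ of the arc length $t$ on $J$. Their
graphs form a closed curve $\Gamma$ in $\R^3$. Let $a(\Gamma)$ be the area of
a least-area disk $\Sigma_{\min}$ spanning $\Gamma$. The main theorem of
\cite{BPT1} gives
\begin{equation}\label{eq:BPT}
\rels(u,\Om)\le a(\Gamma),
\end{equation}
provided $\Sigma_{\min}$ has a \emph{semicartesian} parametrization, that is,
one of the form $(t,s)\mapsto(t,Y(t,s))$. This is verified there when $\Gamma$
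has a convex projection, and when $\Gamma$ is analytic and nondegenerate at
its two ends. The authors expected equality in \eqref{eq:BPT} whenever
$\Sigma_{\min}$ is also the current of least mass closing the graph over the
jump. They also observed that their construction did not seem to extend to
surfaces of higher genus. For a straight jump they later showed \cite{BPT2}
that the infimum of the area among semicartesian surfaces describes the
relaxation in a stronger topology, and that $\rel(u,\Om)$ may depend on the
position of $J$ and on the values of $u$ far from $J$. The existence of
semicartesian minimizers is studied in \cite{BPT3}.

Our first result is an exact variational formula, with no hypothesis on $u$ or
on $\Om$. A \emph{monotone parametrization} of $u$ is a surface
$X=(\phi,\psi)$ in $\Om\times\R^N$ with finite Dirichlet integral, such that
$\phi$ has connected fibres and $\psi=u\circ\phi$ wherever
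$\det\grad\phi\ne0$ (Definition~\ref{def:par}).

\begin{Theorem}\label{teo:1}
For every $u\in L^1(\Om;\R^N)$, $\rel(u,\Om)$ is finite if and only if $u$ has
a monotone parametrization. In this case $\rel(u,\Om)$ is the least area of
such a parametrization, and it is attained by a weakly conformal one.
\end{Theorem}

We then prove that the infimum of the area among semicartesian surfaces always
equals $a(\Gamma)$ (Proposition~\ref{prop:sc}). This removes the structural
hypothesis from \eqref{eq:BPT}.

\begin{Theorem}\label{teo:2}
Let $J\subset\Om$ be the image of a closed segment under a bi-Lipschitz
homeomorphism of the plane. Then \eqref{eq:BPT} holds for every
$u\in W^{1,2}(\Om\setminus J;\R^N)$.
\end{Theorem}

Here $\Gamma$ need not be simple, rectifiable or continuous. The full
statement, Theorem~\ref{teo:upper}, also allows the singularities at the crack
tips admitted in \cite{BPT1}.

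Our third result says how far \eqref{eq:BPT} is optimal. Let $N=2$, and let
$\aZ(\Gamma)\le a(\Gamma)$ be the least mass of an integral current with
boundary $\Gamma$.

\begin{Theorem}\label{teo:3}
Let $J$ be a segment, let $\gamma^\pm$ be Lipschitz, and suppose that
$\pi\dist(J,\partial\Om)^2\ge a(\Gamma)$. As $u$ ranges over the maps in
$W^{1,\infty}(\Om\setminus J;\R^2)$ with traces $\gamma^\pm$,
\[
\max_u\rels(u,\Om)=a(\Gamma),\qquad \inf_u\rels(u,\Om)=\aZ(\Gamma).
\]
\end{Theorem}

Thus \eqref{eq:BPT} cannot be improved for any Lipschitz $\Gamma$, and the
expectation of \cite{BPT1} is correct for straight jumps far from
$\partial\Om$, together with its converse. Surfaces of every genus do enter
the problem, but whether they can be used depends on the values of $u$ off
$J$. For curved jumps the expectation is false, however large $\Om$ is
(Example~\ref{ex:curved}). We prove equality for curved jumps when $\Gamma$
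has a convex projection and the slope of $\Sigma_{\min}$ satisfies an explicit
bound (Theorem~\ref{teo:curved}). We do not determine the optimal bounds in
terms of the traces for a general curved jump, and we do not claim that the
constant in the condition on $\dist(J,\partial\Om)$ is sharp.

Let us comment on the proofs. For Theorem~\ref{teo:1} we parametrize the
graphs of a recovery sequence conformally. Their horizontal components are
homeomorphisms with bounded energy, and converge to a monotone map. This use
of conformal parameters is classical in the theory of Plateau's problem
\cite{Mo}, and a similar compactness argument appears in the uniformization of
metric surfaces \cite{NR}. To return from a parametrization to graphs we
approximate monotone maps by diffeomorphisms, following Cristina, Iwaniec,
Kovalev and Onninen \cite{CIKO,IKO,IO}. The lower bound $\aZ(\Gamma)$ in
Theorem~\ref{teo:3} comes from standard tools for cartesian currents
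\cite{GMS}. Currents do not see the topology of a surface, and to reach the
value $a(\Gamma)$ we use the optimal parametrization given by
Theorem~\ref{teo:1}. Finally, handles are produced by concentrating area on
curves across which $u$ is continuous, a mechanism that goes back to the
examples of \cite{AD,BPT2}.

Section~\ref{sec:not} contains the definitions. Theorems~\ref{teo:1} and
\ref{teo:2} are proved in Sections~\ref{sec:rep} and \ref{sec:upper}. The
optimality results are stated in Section~\ref{sec:opt}, with two examples, and
proved in Section~\ref{sec:proofs}. Two appendices gather the facts on
Plateau's problem and on planar maps that we use.

\section{Notation}\label{sec:not}

The open unit disk is $B$, the Lebesgue measure of $E$ is $|E|$, the length of
a curve $c$ is $L(c)$, and the mass of a current $T$ is $\mass(T)$. We write
$\langle y\rangle:=\min\{|y|,1\}$. For a map $F$ of class $W^{1,2}_{\rm loc}$
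on a planar open set,
\[
\Area(F,E):=\int_E|\partial_1F\wedge\partial_2F|\le\frac12\int_E|\grad F|^2 .
\]
The area is invariant under bi-Lipschitz changes of variables, and continuous
under $L^2$ convergence of the gradients. If $g$ is Lipschitz, then almost
everywhere
\begin{equation}\label{eq:lip}
|\grad(g\circ F)\,e|\le{\rm Lip}(g)\,|\grad F\,e|\qquad\text{for all }e\in\R^2.
\end{equation}

\begin{Definition}[\textbf{Monotone map}]
A map $\phi:\R^2\to\R^2$ is \emph{monotone} if it is continuous, proper, of
degree one, and all its fibres are connected.
\end{Definition}

Such a map is onto and closed, so that preimages of connected sets are
connected. In particular, the preimage of an open disk is a bounded domain
with connected complement, hence it is simply connected.

\begin{Definition}[\textbf{Monotone parametrization}]\label{def:par}
Let $u\in L^1(\Om;\R^N)$. We denote by $\Par(u,\Om)$ the set of pairs
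$X=(\phi,\psi)$ such that
\begin{itemize}
\item[-] $\phi$ is a monotone map, and $\psi$ is defined on
$D:=\phi^{-1}(\Om)$;
\item[-] $X\in W^{1,2}_{\rm loc}(D;\R^2\times\R^N)$ and $\grad X\in L^2(D)$;
\item[-] $\psi=u\circ\phi$ a.e.\ in $D\setminus Z$, where
$Z:=\{p\in D:\det\grad\phi(p)=0\}$.
\end{itemize}
The \emph{vertical area} of $X$ is the measure
$V_X(E):=\Area(X,Z\cap\phi^{-1}(E))$ on $\Om$.
\end{Definition}

By \eqref{eq:cv} below, the choice of a Borel representative of $u$ is
irrelevant.

\begin{Definition}[\textbf{Least area}]\label{def:a}
For $c\in H^{1/2}(\partial B;\R^n)$ we set
\[
a(c):=\inf\big\{\Area(F,B):F\in W^{1,2}(B;\R^n),\ F=c\text{ on }\partial B\big\}.
\]
For a continuous rectifiable closed curve $c$, $a(c)$ is the value on its
constant speed parametrization.
\end{Definition}

By Lemma~\ref{lem:a}(i) the two definitions agree when both apply, and for a
rectifiable Jordan curve $a(c)$ is the area of the classical disk-type
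solution of Plateau's problem. We use the same notation when $B$ is replaced
by a bi-Lipschitz equivalent domain. If $c$ is Lipschitz, it is enough by
density to consider Lipschitz maps $F$.

\section{The relaxed area as a Plateau problem}\label{sec:rep}

\subsection{Statement}

\begin{Theorem}\label{teo:rep}
Let $\Om\subset\R^2$ be bounded and open, and $u\in L^1(\Om;\R^N)$. Then
$\rel(u,\Om)<\infty$ if and only if $\Par(u,\Om)\neq\emptyset$, and in this
case
\begin{gather}
\rel(u,\Om)=\min_{X\in\Par(u,\Om)}\Area(X,D)
=\min_{X\in\Par(u,\Om)}\frac12\int_D|\grad X|^2,\label{eq:rep}\\
\rels(u,\Om)=\min_{X\in\Par(u,\Om)}V_X(\Om).\label{eq:reps}
\end{gather}
\end{Theorem}

A minimizer of the Dirichlet integral in \eqref{eq:rep} has area equal to its
energy, so it is weakly conformal.

\subsection{Approximation of monotone maps}

For finitely connected $\Om$ the next lemma is contained in \cite{CIKO}; see
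also \cite{IO}. We prove it for all open sets by the harmonic replacement
method of those papers.

\begin{Lemma}\label{lem:approx}
Let $\phi$ be monotone, $D=\phi^{-1}(\Om)$ and $\phi\in W^{1,2}(D;\R^2)$.
There are orientation preserving smooth diffeomorphisms $\phi_j$ of $D$ onto
$\Om$ converging to $\phi$ uniformly and in $W^{1,2}(D;\R^2)$. Consequently
$\det\grad\phi\ge0$ a.e.\ in $D$, and for every Borel function $f\ge0$
\begin{equation}\label{eq:cv}
\int_D f\circ\phi\,\det\grad\phi=\int_\Om f.
\end{equation}
\end{Lemma}

\begin{proof}
Let $Q\Subset\Om$ be an open disk, $U:=\phi^{-1}(Q)\Subset D$, and let $h$ be
the continuous map which equals $\phi$ off $U$ and is harmonic in $U$
(Theorem~\ref{teo:harm}(i)). Since $\phi(\partial U)=\partial Q$, the strong
maximum principle gives $h(U)\subset Q$.

If $H$ is an open half-plane, then $h^{-1}(H)$ is connected. Indeed
$h^{-1}(H)\setminus U=\phi^{-1}(H\setminus Q)$ is connected, and by the
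maximum principle no component of $h^{-1}(H)$ is contained in $U$. We now use
Kneser's argument. If $\det\grad h(p_0)=0$ at some $p_0\in U$, there is a
nonconstant affine function $l$ such that $l\circ h$ and its gradient vanish
at $p_0$. As $l\circ h$ is harmonic and nonconstant in $U$, near $p_0$ it has
at least four sectors of alternating sign. Joining two positive sectors inside
$\{l\circ h>0\}$, we get a Jordan curve through $p_0$ which separates two
negative sectors. This contradicts the connectedness of $\{l\circ h<0\}$. So
$h:U\to Q$ is a proper local diffeomorphism, hence a bijection. Therefore $h$
is monotone: its fibres over $Q$ are points, and its other fibres are those of
$\phi$.

Given $\eps>0$, Besicovitch's theorem covers $\Om$ by $n_0$ families of
pairwise disjoint open disks $Q\Subset\Om$ of diameter at most $\eps$, with
$n_0$ an absolute constant. We make the above replacement in all disks of the
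first family. If there are infinitely many, their diameters tend to zero, so
the partial replacements converge uniformly. The result is a monotone map with
no larger energy in $D$, whose fibres are as just described. We repeat this
with the other families, and obtain a monotone map $\phi^\eps$ with
\[
(\phi^\eps)^{-1}(\Om)=D,\qquad |\phi^\eps-\phi|\le n_0\eps,\qquad
\|\grad\phi^\eps\|_{L^2(D)}\le\|\grad\phi\|_{L^2(D)},
\]
all of whose fibres over $\Om$ are points. It is a homeomorphism of $D$ onto
$\Om$, and it preserves orientation since it has degree one. As $\eps\to0$,
the two inequalities give weak, and then strong, convergence to $\phi$ in
$W^{1,2}(D;\R^2)$. Theorem~\ref{teo:IKO} yields the maps $\phi_j$. Passing to
the limit in their change of variables formula gives \eqref{eq:cv} for
$f\in C_c(\Om)$, hence for all $f$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:rep}}

\step{1} If $X\in\Par(u,\Om)$, then $\rel(u,\Om)\le\Area(X,D)$.

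Take $\phi_j$ as in Lemma~\ref{lem:approx} and, by the Meyers--Serrin theorem,
smooth maps $\psi_j$ with $\psi_j-\psi\to0$ in $W^{1,2}(D;\R^N)$. Set
\begin{equation}\label{eq:vj}
X_j:=(\phi_j,\psi_j),\qquad v_j:=\psi_j\circ\phi_j^{-1}\in C^\infty(\Om;\R^N).
\end{equation}
Then $\A(v_j,\Om)=\Area(X_j,D)\to\Area(X,D)$. Since
$\det\grad\phi_j\to\det\grad\phi$ in $L^1(D)$, for $w\in C_c(\Om;\R^N)$ we have
\[
\int_\Om\langle v_j-w\rangle
=\int_D\langle\psi_j-w\circ\phi_j\rangle\det\grad\phi_j
\to\int_D\langle\psi-w\circ\phi\rangle\det\grad\phi
=\int_\Om\langle u-w\rangle .
\]
The last integral can be made arbitrarily small, so $v_j\to u$ in measure.

Let $\vartheta_M:\R^N\to\R^N$ be smooth, bounded, $1$-Lipschitz and equal to
the identity on $\{|y|\le M\}$. Then
$\vartheta_M\circ v_j\to\vartheta_M\circ u$ in $L^1$, and composition with
$\vartheta_M$ does not increase the area. Hence
$\rel(\vartheta_M\circ u,\Om)\le\Area(X,D)$. We let $M\to\infty$ and use the
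lower semicontinuity of $\rel(\cdot,\Om)$.

\step{2} Conformal parameters along a recovery sequence.

Suppose $\rel(u,\Om)<\infty$, and take $u_k\to u$ in $L^1$ with
$\A(u_k,\Om)\to\rel(u,\Om)$. We may assume that $u_k\in C^\infty(\Om;\R^N)$.
Choose $\chi_k\in C_c^\infty(\Om;[0,1])$, eventually equal to one on each
compact subset of $\Om$, and consider on $\R^2$ the metric
\[
G_k:=I+\chi_k\grad u_k^T\grad u_k .
\]
Theorem~\ref{teo:iso} gives orientation preserving diffeomorphisms $\phi_k$ of
$\R^2$, at uniformly bounded distance from the identity, such that
$\phi_k^*G_k$ is conformally euclidean. Put $\psi_k:=u_k\circ\phi_k$ on
$\phi_k^{-1}(\Om)$. By conformality, for every Borel set $E$,
\begin{equation}\label{eq:energy}
\frac12\int_E\big(|\grad\phi_k|^2+\chi_k\circ\phi_k\,|\grad\psi_k|^2\big)
=\int_{\phi_k(E)}\sqrt{\det G_k}
\le\A(u_k,\Om)+|\phi_k(E)\setminus\Om|.
\end{equation}
Thus $(\phi_k)$ is bounded in $W^{1,2}_{\rm loc}(\R^2;\R^2)$. By
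Theorem~\ref{teo:comp}, a subsequence converges locally uniformly and weakly
to a monotone map $\phi$, and
\begin{equation}\label{eq:jac}
\det\grad\phi_k\rightharpoonup\det\grad\phi
\qquad\text{weakly in }L^1_{\rm loc}(\R^2).
\end{equation}
Let $D:=\phi^{-1}(\Om)$. If $D'\Subset D$, then
$\phi_k(D')\subset\{\chi_k=1\}$ for large $k$, and \eqref{eq:energy} gives
\begin{equation}\label{eq:energy2}
\frac12\int_{D'}\big(|\grad\phi_k|^2+|\grad\psi_k|^2\big)\le\A(u_k,\Om).
\end{equation}

\step{3} Convergence of $\psi_k$.

Each component of $D$ is the preimage of a component of $\Om$. By
\eqref{eq:cv} it compactly contains a disk $B'$ with
$\int_{B'}\det\grad\phi>0$. Suppose that the means of $\psi_k$ on $B'$ diverge
along a subsequence. By Poincar\'e's inequality, $|\psi_k|\to\infty$ in
measure on $B'$. The Jacobians are equi-integrable by \eqref{eq:jac}, so for
every $M>0$
\[
M\int_{B'}\det\grad\phi=\lim_k\int_{B'}\min\{|\psi_k|,M\}\det\grad\phi_k
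\le\sup_k\|u_k\|_{L^1},
\]
which is impossible. Hence the means are bounded, and a subsequence of
$(\psi_k)$ converges to some $\psi$, weakly in $W^{1,2}_{\rm loc}(D;\R^N)$ and
almost everywhere. By \eqref{eq:energy2}, $X:=(\phi,\psi)$ satisfies
\begin{equation}\label{eq:lower}
\Area(X,D)\le\frac12\int_D|\grad X|^2\le\rel(u,\Om).
\end{equation}

\step{4} We have $X\in\Par(u,\Om)$.

For $w\in C_c(\Om;\R^N)$ and $D'\Subset D$, again by \eqref{eq:jac},
\[
\int_{D'}\langle\psi-w\circ\phi\rangle\det\grad\phi
=\lim_k\int_{D'}\langle\psi_k-w\circ\phi_k\rangle\det\grad\phi_k
\le\int_\Om\langle u-w\rangle .
\]
With \eqref{eq:cv} this gives
$\int_D\langle\psi-u\circ\phi\rangle\det\grad\phi\le2\int_\Om\langle u-w\rangle$.
Since $w$ is arbitrary, $\psi=u\circ\phi$ a.e.\ in $D\setminus Z$. Now
\eqref{eq:rep} follows from {\tt Step 1} and \eqref{eq:lower}.

\step{5} Proof of \eqref{eq:reps}.

Let $X\in\Par(u,\Om)$. By {\tt Step 1}, $u$ has bounded variation. Hence
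almost all of $\Om$ is covered by countably many Borel sets $E_i$ on which $u$
and $\grad u$ agree with a $C^1$ map $w_i$ and its gradient. Almost everywhere
on $\phi^{-1}(E_i)\setminus Z$ we have $\psi=w_i\circ\phi$. By the locality of
Sobolev gradients and \eqref{eq:cv},
\begin{equation}\label{eq:chain}
\grad\psi=(\grad u\circ\phi)\grad\phi\qquad\text{a.e.\ in }D\setminus Z.
\end{equation}
Using \eqref{eq:cv} once more,
$\Area(X,D\setminus Z)=\int_\Om|\M(\grad u)|$, and \eqref{eq:reps} follows.
\qed

\section{The estimate from above for a curve discontinuity}\label{sec:upper}

\subsection{Hypotheses on $u$ and statement}

From now on we assume:
\begin{itemize}
\item[(H1)] $J=\alpha([0,\ell])\subset\Om$, where $\alpha$ is parametrized by
arc length, and $\alpha(t)=\Lambda(t,0)$ for an orientation preserving
bi-Lipschitz homeomorphism $\Lambda$ of $\R^2$.
\end{itemize}
Every simple regular $C^2$ arc in $\Om$ satisfies (H1). We denote by
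$\gamma^\pm$ the traces of $u\circ\Lambda$ on the two sides of
$[0,\ell]\times\{0\}$. On $u$ we make one of the following two assumptions.
\begin{itemize}
\item[(H2)] $u\in W^{1,2}(\Om\setminus J;\R^N)$.
\item[(H2$'$)] $u=(u_1,u_2)\in W^{1,1}(\Om\setminus J;\R^2)$ is bounded,
$\M(\grad u)\in L^1$, $\grad u_2\in L^2$, and $\grad u_1$ is square integrable
outside every neighbourhood of $\{\alpha(0),\alpha(\ell)\}$. The traces
$\gamma^\pm$ are continuous, have bounded variation, and agree at $0$ and at
$\ell$.
\end{itemize}
Let $\sigma(t):=\max\{\min\{t,\ell-t\},0\}$, and let $\Delta$ be the square
$\{(t,s):|s|<\sigma(t)\}$. We regard $\Gamma$ as the map
\[
\Gamma:\partial\Delta\to\R\times\R^N,\qquad
\Gamma(t,\pm\sigma(t)):=(t,\gamma^\pm(t)).
\]
Under (H2) it belongs to $H^{1/2}$, as the proof below shows. Under (H2$'$) it
is continuous and rectifiable. In both cases $a(\Gamma)$ is defined and finite.

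\begin{Theorem}\label{teo:upper}
Assume {\rm(H1)}, and either {\rm(H2)} or {\rm(H2$'$)}. Then
\[
\rel(u,\Om)\le\int_\Om|\M(\grad u)|\,dx+a(\Gamma).
\]
\end{Theorem}

\begin{Remark}
This contains the upper bounds of \cite[Theorems 3.1 and 4.1]{BPT1}, without
the hypotheses (u4) and (\~u4) made there on $\Gamma$ and $\Sigma_{\min}$.
\end{Remark}

\subsection{Proof of Theorem \ref{teo:upper}}

We do not try to parametrize a least-area disk. We show instead that every
disk can be made semicartesian at an arbitrarily small cost.

\begin{Proposition}[\textbf{Semicartesian disks suffice}]\label{prop:sc}
Let $\gamma\in H^{1/2}(\partial\Delta;\R^N)$ and $\Gamma=(t,\gamma)$. Then
\[
a(\Gamma)=\inf\big\{\Area((t,Y),\Delta):\ Y\in W^{1,2}(\Delta;\R^N),\
Y=\gamma\text{ on }\partial\Delta\big\}.
\]
\end{Proposition}

\begin{proof}
Only the inequality $\ge$ needs a proof. Let $F=(f,Y)$ be a competitor for
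$a(\Gamma)$. By density we may assume that $f-t\in C_c^\infty(\Delta)$, and
that $Y$ differs from the harmonic extension of $\gamma$ by a map in
$C_c^\infty$. Choose a smooth convex domain $C\Subset\Delta$ containing the
support of $f-t$. For $\eps>0$ consider on $\overline C$ the metric
$G:=\grad F^T\grad F+\eps I$, and extend it to a smooth metric on $\R^2$ which
is euclidean near infinity. Let $\Phi$ be the diffeomorphism given by
Theorem~\ref{teo:iso}, and $U:=\Phi^{-1}(C)$.

Let $h=(h_1,h_2)$ be harmonic in $U$ and equal to $\Phi$ on $\partial U$. By
Theorem~\ref{teo:harm}(ii), $h$ is a diffeomorphism of $\overline U$ onto
$\overline C$. Set $F':=(h_1,Y\circ\Phi)$. On $\partial U$ we have
$h_1=\Phi_1=f\circ\Phi$, so Dirichlet's principle gives
\[
\Area(F',U)\le\frac12\int_U|\grad F'|^2
\le\frac12\int_U|\grad(F\circ\Phi)|^2
\le\frac12\int_U{\rm tr}\,(\Phi^*G)=\int_C\sqrt{\det G}.
\]
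The last integral tends to $\Area(F,C)$ as $\eps\to0$. The map
$F'\circ h^{-1}$ is smooth on $\overline C$, has first component $t$, and
equals $F$ on $\partial C$. Extended by $F$ to $\Delta\setminus C$, it is the
required competitor.
\end{proof}

\step{1} The case (H2).

Define
\[
\phi(t,s):=\Lambda\big(t,\ {\rm sign}(s)\max\{|s|-\sigma(t),0\}\big).
\]
This is a Lipschitz monotone map, and $\phi(t,s)=\alpha(t)$ on
$\overline\Delta$. It maps $\R^2\setminus\overline\Delta$ homeomorphically
onto $\R^2\setminus J$, and there it is locally bi-Lipschitz with a uniform
constant. Hence, with $D=\phi^{-1}(\Om)$, the map $u\circ\phi$ belongs to
$W^{1,2}(D\setminus\overline\Delta;\R^N)$. Its trace
$\gamma\in H^{1/2}(\partial\Delta;\R^N)$ satisfies $\Gamma=(t,\gamma)$.

Let $Y\in W^{1,2}(\Delta;\R^N)$ have trace $\gamma$. Set $\psi:=Y$ in $\Delta$
and $\psi:=u\circ\phi$ in $D\setminus\overline\Delta$. Then
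$X=(\phi,\psi)\in\Par(u,\Om)$, and $Z=\Delta$ up to a null set. Since
$|\dot\alpha|=1$, we have $V_X(\Om)=\Area((t,Y),\Delta)$. We conclude by
Theorem~\ref{teo:rep} and Proposition~\ref{prop:sc}.

\step{2} The case (H2$'$).

For small $r>0$ and $i\in\{0,\ell\}$, let $\chi_i:\R^2\to[0,1]$ be
$(1/r)$-Lipschitz, equal to $1$ within distance $r$ of $\alpha(i)$ and to $0$
beyond distance $2r$. Set
\[
u^r:=\Big(u_1-\sum_i\chi_i\,\big(u_1-\gamma_1^+(i)\big),\ u_2\Big).
\]
Then $u^r$ satisfies (H2) and $u^r\to u$ in $L^1$. Since $u$ is bounded,
\[
|\M(\grad u^r)|\le|\M(\grad u)|+C\sum_i|\grad\chi_i|\,(1+|\grad u_2|).
\]
The functions $\grad\chi_i$ are bounded in $L^2$ and their supports shrink to
points, so the integral of the last term tends to zero. The curves $\Gamma^r$
associated with $u^r$ converge uniformly to $\Gamma$, by the continuity of
$\gamma^\pm$. Their lengths are bounded, because so are the variations of
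$\chi_i\circ\alpha$. Thus $a(\Gamma^r)\to a(\Gamma)$ by Lemma~\ref{lem:a}(i),
and we conclude by {\tt Step 1} and lower semicontinuity. \qed

\section{On the optimality of the estimate}\label{sec:opt}

Let $N=2$, and denote the points of $\R^3$ by $(t,\xi,\eta)$. Fix Lipschitz
maps $\gamma^\pm:[0,\ell]\to\R^2$ which agree at $0$ and at $\ell$. Let $\U$
be the set of maps in $W^{1,\infty}(\Om\setminus J;\R^2)$ with traces
$\gamma^\pm$, and let
\[
\aZ(\Gamma):=\inf\{\mass(T):T\text{ integral current in }\R^3,\
\partial T=\Gamma\}\le a(\Gamma).
\]
Since $\rel(u,\Om)$ may depend on the position of $J$ with respect to
$\partial\Om$ \cite{BPT2}, we assume:
\begin{itemize}
\item[(H3)] $\pi R^2\ge a(\Gamma)$, where $R:=\dist(J,\partial\Om)$.
\end{itemize}
When $J=[0,\ell]\times\{0\}$, a distinguished element of $\U$ is
\begin{equation}\label{eq:uG}
u_\Gamma(x):=\gamma^\pm(\tau(x))\quad\text{for }\pm x_2\ge0,\ x\notin J,
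\qquad\tau(x):=\min\{\max\{x_1,0\},\ell\}.
\end{equation}

\begin{Theorem}[\textbf{Straight jumps}]\label{teo:straight}
Let $J=[0,\ell]\times\{0\}$ and assume {\rm(H3)}. Then
\[
\max_{u\in\U}\rels(u,\Om)=\rels(u_\Gamma,\Om)=a(\Gamma),\qquad
\inf_{u\in\U}\rels(u,\Om)=\aZ(\Gamma).
\]
In particular, equality holds in \eqref{eq:BPT} for all $u\in\U$ if and only
if $a(\Gamma)=\aZ(\Gamma)$.
\end{Theorem}

For a general $J$, let $c_J\ge1$ be the least constant such that
$|t-t'|\le c_J|\alpha(t)-\alpha(t')|$ for all $t,t'$. Suppose that $\Gamma$
projects injectively onto the boundary of a compact convex set $K$ of the
$(t,\xi)$-plane. This is the non-parametric case of \cite{BPT1}, in which
$\Sigma_{\min}$ is the graph of a function $z$ on $K$
(Theorem~\ref{teo:classical}(i)).

\begin{Theorem}[\textbf{Curved jumps}]\label{teo:curved}
In the non-parametric case, define $\beta\in[0,\pi/2]$ by
$\tan\beta=\sup|\grad z|$. If {\rm(H1)} and {\rm(H3)} hold and
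$c_J\sin\beta\le1$, then $\rels(u,\Om)=a(\Gamma)$ for every $u\in\U$.
\end{Theorem}

For a segment the condition on $\beta$ always holds.

\begin{Example}[\textbf{The two bounds can differ}]
Let $c_1,c_2$ be two unit circles, externally tangent at the origin and
regarded as loops based there. Let $\gamma^+$ run through $\mu c_1$ and then
$\mu c_2$, and let $\gamma^-$ run through them in the opposite order. If both
have constant speed on each circle and change circle at slightly different
times, $\Gamma$ is simple. Its projection on the $(\xi,\eta)$-plane is the
double eight curve, a standard example in this subject \cite{GMS,MS}. Being a
commutator, this curve is not contractible once a point is removed from each
of the two disks. So the projection of any Lipschitz spanning disk covers one
of them, and $a(\Gamma)\ge\pi\mu^2$. On the other hand the projection vanishes
as a current, and sliding $\Gamma$ onto $\{t=0\}$ gives
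$\aZ(\Gamma)\le8\pi\mu\ell$. The ratio of the two bounds in
Theorem~\ref{teo:straight} can therefore be arbitrarily large.
\end{Example}

\begin{Example}[\textbf{Strict inequality for a curved jump}]\label{ex:curved}
Let $c:\R\to\R^2$ be the $3$-periodic unit speed parametrization of the
triangle with vertices $c(0)=(0,0)$, $c(1)=(1,0)$, $c(2)=(1/2,\sqrt3/2)$. For
small $\delta>0$ let $h:[-\pi,\pi]\to\R$ be continuous, equal to $3$ for
$|\theta|\le\delta$, to $1$ for $|\theta|\ge2\delta$, and affine in between.
Let $\Om\supset\overline B$ be arbitrary, and set
\[
w(x):=\begin{cases}h(\arg x),&|x|>1,\\0,&|x|<1,\end{cases}\qquad u:=c\circ w .
\]
Since $c(3)=c(0)$, we have $u\in W^{1,\infty}(\Om\setminus J;\R^2)$ with
$J=\{|x|=1,\ |\arg x|\ge\delta\}$. The curve $\Gamma$ projects injectively
onto the boundary of a trapezoid. Thus we are in the non-parametric case, and
$a(\Gamma)=\aZ(\Gamma)$ by \eqref{eq:calib} below.

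For Lipschitz scalar functions $w'$ we have
$|\M(\grad(c\circ w'))|=\sqrt{1+|\grad w'|^2}$. Taking
$w'=w\min\{1,(|x|-1)^+/\eps\}$ and letting $\eps\to0$, we get
\[
\rels(u,\Om)\le\int_{-\pi}^\pi h\,d\theta=2\pi+6\delta.
\]
As $\delta\to0$, suitable parametrizations of $\Gamma$ converge uniformly,
with bounded length, to a Jordan polygon $\Gamma_0$. It is the boundary of
$[0,2\pi]\times[0,1]\times\{0\}$ with each short side replaced by the other
two sides of the triangle. The projection on the $(t,\xi)$-plane of a
least-area disk spanning $\Gamma_0$ covers the rectangle. If the disk had area
$2\pi$, all its tangent planes would be parallel to that plane and $\Gamma_0$
would be planar. Hence $a(\Gamma_0)>2\pi$. By Lemma~\ref{lem:a}(i),
\[
\rels(u,\Om)<a(\Gamma)=\aZ(\Gamma)
\]
for all sufficiently small $\delta$, independently of $\Om$.
\end{Example}

\section{Proof of Theorems \ref{teo:straight} and \ref{teo:curved}}
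\label{sec:proofs}

The inequality $\rels(u,\Om)\le a(\Gamma)$ on $\U$ is
Theorem~\ref{teo:upper}. We prove the estimates from below in
Section~\ref{sec:below}, and the inequality
$\inf_{\U}\rels\le\aZ(\Gamma)$ in Section~\ref{sec:genus}.

\subsection{The estimates from below}\label{sec:below}

Fix $u\in\U$ and a minimizer $X=(\phi,\psi)$ in \eqref{eq:reps}. Projecting
$\psi$ onto a ball which contains the range of $u$, we may assume that $\psi$
is bounded. Set
\[
V:=V_X,\qquad\rho:=\dist(\cdot,J),\qquad\Om_r:=\{\rho<r\},\qquad m(r):=V(\Om_r),
\]
for $0<r\le R$. Then $m$ is nondecreasing and $m(R)\le\rels(u,\Om)$.

\step{1} If $0\le A\le\pi R^2$ and
\begin{equation}\label{eq:ode}
A\le m(r)+\frac{m'(r)^2}{4\pi}\qquad\text{for a.e.\ }r\in(0,R),
\end{equation}
then $\rels(u,\Om)\ge A$.

Otherwise $f:=\sqrt{A-m}$ is positive and nonincreasing on $(0,R]$, and
$f'\le-\sqrt\pi$ almost everywhere. Hence
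$\sqrt\pi R\le f(0^+)-f(R)<\sqrt A$, a contradiction.

By (H3), it remains to prove \eqref{eq:ode} with the appropriate value of $A$
in each case.

\step{2} If $J$ is a segment and $u=u_\Gamma$, then \eqref{eq:ode} holds with
$A=a(\Gamma)$.

Let $\tau$ be as in \eqref{eq:uG}. The map $P(x,y):=(\tau(x),y)$ is
$1$-Lipschitz and sends the whole graph of $u_\Gamma$ into $\Gamma$. Let $X_j$
and $v_j$ be as in \eqref{eq:vj}. For $r\in(0,R)$ consider on $\partial\Om_r$
the closed curves
\[
c(x):=P(x,u(x)),\qquad c_j(x):=P(x,v_j(x)).
\]
The first is a weakly monotone reparametrization of $\Gamma$, so
$a(c)=a(\Gamma)$. Truncation of scalar functions is continuous in $W^{1,2}$,
so $\grad(P\circ X_j)\to\grad(P\circ X)$ in $L^2(D)$. Almost everywhere on
$D\setminus Z$ the map $P\circ X$ takes values in $\Gamma$, and so its area
there is zero. As $\phi_j\to\phi$ uniformly,
\begin{equation}\label{eq:disk}
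\limsup_j a(c_j)\le\limsup_j\Area\big(P\circ X_j,\phi_j^{-1}(\Om_r)\big)
\le V(\overline{\Om_r}),
\end{equation}
and $V(\overline{\Om_r})=m(r)$ for all but countably many $r$.

Since $v_j\to u$ in measure, along a subsequence there are $\eps_j\to0$ such
that the sets $E_j:=\{|v_j-u|>\eps_j\}$ satisfy $\sum_j|E_j|<\infty$. In
particular $c_j\to c$ in measure on $\partial\Om_r$ for a.e.\ $r$. Moreover
\[
\int_{\phi_j^{-1}(E_j)}\det\grad\phi
\le|E_j|+\|\det\grad\phi_j-\det\grad\phi\|_{L^1(D)}\to0,
\]
so that $|\phi_j^{-1}(E_j)\setminus Z|\to0$. The area elements of $X_j$
converge in $L^1(D)$, and we deduce that
\begin{equation}\label{eq:bad}
\limsup_j\int_{E_j\cap C}|\M(\grad v_j)|\le V(C)
\qquad\text{for every compact }C\subset\Om.
\end{equation}

Let $\lambda_j(r)$ and $L_j(r)$ be the lengths of the graph of $v_j$ over
$E_j\cap\partial\Om_r$ and over $\partial\Om_r$. For $\kappa>0$ put
$g_\kappa:=\liminf_j(\lambda_j+\kappa L_j)$. The coarea formula, Fatou's lemma
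and \eqref{eq:bad} give, for $0<r_1<r_2<R$,
\[
\int_{r_1}^{r_2}g_\kappa\,dr\le V(\{r_1\le\rho\le r_2\})+\kappa\Area(X,D).
\]
Hence, for a.e.\ $r$, all $g_\kappa(r)$ are finite and
$\inf_\kappa g_\kappa(r)\le m'(r)$. Along a subsequence realizing
$g_\kappa(r)$ the curves $c_j$ have bounded length. Lemma~\ref{lem:loops} and
\eqref{eq:disk} then give $a(\Gamma)\le m(r)+g_\kappa(r)^2/(4\pi)$, and we let
$\kappa\to0$.

\step{3} Construction of currents spanning $\Gamma$.

Now $J$ and $u\in\U$ are arbitrary. Extend $\alpha^{-1}$ to a $c_J$-Lipschitz
function $\tau:\R^2\to[0,\ell]$, and set again $P(x,y):=(\tau(x),y)$. For a
Borel set $E\subset D$ let $X_\#[E]$ be the integer rectifiable current
$\omega\mapsto\int_EX^*\omega$, and put $S:=X_\#[Z]$.

The current $X_\#[D]$ is the limit of the graphs of the maps $v_j$ in
\eqref{eq:vj}, so it has no boundary in $\Om\times\R^2$. By \eqref{eq:chain}
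and \eqref{eq:cv}, $X_\#[D\setminus Z]$ is the graph of $u$. By Stokes'
theorem, the boundary $\partial S$ of $S$ in $\Om\times\R^2$ is therefore the
closed curve formed by the arcs $t\mapsto(\alpha(t),\gamma^\pm(t))$. We orient
$\Gamma$ so that $P_\#\partial S=\Gamma$.

By slicing \cite[4.2.1, 4.3.8]{Fe}, for a.e.\ $r\in(0,R)$ the restriction of
$S$ to $\Om_r\times\R^2$ has boundary $\partial S+C_r$, where $C_r$ is an
integral $1$-cycle with $\mass(C_r)\le m'(r)$. Almost every tangent plane of
$S$ contains a nonzero vector of $\{0\}\times\R^2$, along which the tangential
derivatives of $\rho$ and $\tau$ vanish. For a.e.\ $r$ this vector spans the
tangent line of $C_r$ almost everywhere, so $\mass(P_\#C_r)\le m'(r)$. Let
$T_2$ be a filling of $-P_\#C_r$ as in Theorem~\ref{teo:classical}(ii), and let
\[
T_0:=(P\circ X)_\#\big[Z\cap\phi^{-1}(J)\big],\qquad
T_1:=(P\circ X)_\#\big[Z\cap\phi^{-1}(\Om_r\setminus J)\big].
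\]
Then $\partial(T_0+T_1+T_2)=\Gamma$, and
\begin{equation}\label{eq:masses}
\mass(T_0)\le V(J),\qquad\mass(T_1)\le c_JV(\Om_r\setminus J),\qquad
\mass(T_2)\le\frac{m'(r)^2}{4\pi}.
\end{equation}
For the first inequality, note that $\phi=\alpha\circ\tau\circ\phi$ on
$\phi^{-1}(J)$ and $|\dot\alpha|=1$, so that $X$ and $P\circ X$ have the same
area element a.e.\ there. For the second, $P$ is a $1$-Lipschitz map followed
by a dilation of one coordinate by the factor $c_J$.

If $J$ is a segment, then $c_J=1$, and \eqref{eq:masses} gives \eqref{eq:ode}
with $A=\aZ(\Gamma)$.

\step{4} For every bounded Borel function $g=g(t,\xi)$,
\begin{equation}\label{eq:closed}
T_1(g\,dt\wedge d\xi)=0 .
\end{equation}

It is enough to treat smooth $g$. Choose a smooth $H$ with $\partial_\xi H=g$.
On $\phi^{-1}(\Om\setminus J)$ consider the bounded $W^{1,2}_{\rm loc}$
functions
\[
k:=\tau\circ\phi,\qquad w:=H(k,\psi_1)-H(k,u_1\circ\phi).
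\]
Off $Z$ we have $w=0$ and $dw=0$ a.e. On $Z$, by \eqref{eq:lip}, the
differentials of any two locally Lipschitz functions of $\phi$ are linearly
dependent. Hence
\[
dk\wedge dw=\mathbf 1_Z\,g(k,\psi_1)\,dk\wedge d\psi_1 .
\]
If $\chi\in C_c^\infty(\Om\setminus J)$, then $\chi\circ\phi$ has compact
support in $\phi^{-1}(\Om\setminus J)$, and for the same reasons
\[
\int(\chi\circ\phi)\,dk\wedge dw=-\int w\,dk\wedge d(\chi\circ\phi)=0.
\]
So the image under $\phi$ of the finite signed measure $dk\wedge dw$ vanishes
on $\Om\setminus J$. Evaluating it on $\Om_r\setminus J$ gives
\eqref{eq:closed}.

\step{5} In the setting of Theorem~\ref{teo:curved}, \eqref{eq:ode} holds with
$A=a(\Gamma)$.

Changing all orientations if needed, we may assume that $\Gamma$ bounds the
graph of $z$ oriented by $dt\wedge d\xi$. Let
\[
\omega:=\frac{dt\wedge d\xi-\partial_tz\,d\xi\wedge d\eta
-\partial_\xi z\,d\eta\wedge dt}{\sqrt{1+|\grad z|^2}}
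\qquad\text{in }{\rm int}(K)\times\R .
\]
This form is closed by the minimal surface equation, has norm one, and
restricts to the area form of $\Sigma_{\min}$. Its first coefficient is at
least $\cos\beta$, so
\begin{equation}\label{eq:cap}
|\omega-\cos\beta\,dt\wedge d\xi|\le\sin\beta .
\end{equation}
For $\theta\in(0,1)$, let $\omega_\theta$ be obtained by composing the
coefficients of $\omega$ with the homothety of ratio $\theta$ centred at a
fixed point of ${\rm int}(K)\times\R$. It has norm one, satisfies
\eqref{eq:cap}, and is smooth and exact near $K\times\R$. Let $\Pi$ be the
nearest point projection onto $K\times\R$. For every compactly supported
integral current $T$ with $\partial T=\Gamma$, dominated convergence gives
\begin{equation}\label{eq:calib}
\Pi_\#T(\omega_\theta)=\int_{\Sigma_{\min}}\omega_\theta\to a(\Gamma)
\qquad\text{as }\theta\to1.
\end{equation}
The form $dt\wedge d\xi$ vanishes on $\partial K\times\R$, so by
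\eqref{eq:closed}
\[
\Pi_\#T_1(dt\wedge d\xi)=T_1(\mathbf 1_{{\rm int}(K)}\,dt\wedge d\xi)=0.
\]
Hence \eqref{eq:cap} gives $\Pi_\#T_1(\omega_\theta)\le\sin\beta\,\mass(T_1)$.
From \eqref{eq:calib} with $T=T_0+T_1+T_2$, and from \eqref{eq:masses},
\[
a(\Gamma)\le V(J)+c_J\sin\beta\,V(\Om_r\setminus J)+\frac{m'(r)^2}{4\pi}
\le m(r)+\frac{m'(r)^2}{4\pi}.
\]
This proves Theorem~\ref{teo:curved} and the estimates from below in
Theorem~\ref{teo:straight}.

\subsection{Surfaces of arbitrary genus}\label{sec:genus}

Let $J=[0,\ell]\times\{0\}$. A plane $\{t={\rm const}\}$ cuts a surface
spanning $\Gamma$ in a path and some loops. We shall place the path over $J$,
and the loops over curves close to $J$.

\begin{Definition}[\textbf{System of strips}]
A \emph{system of strips} for $\gamma^\pm$ consists of a partition
$0=t_0<\dots<t_n=\ell$, a subdivision of each column
$[t_{j-1},t_j]\times[0,1]$ into finitely many rectangles by horizontal
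segments, and a Lipschitz $\R^2$-valued map $Y$ on each rectangle, called a
\emph{strip}, with the following properties.
\begin{itemize}
\item[(a)] The lowest strip of each column equals $\gamma^-$ on its lower side
and $\gamma^+$ on its upper side. Each of the other strips takes the same
values $b(t)$ on its lower and upper sides.
\item[(b)] On each line $\{t=t_j\}$ the strips of an adjacent column fit
together into a continuous path. This path is the same for the two columns,
and it is constant if $j=0$ or $j=n$.
\end{itemize}
The \emph{area} of the system is the sum over all strips of the areas
\[
\int\sqrt{|\partial_sY|^2+|\partial_tY\wedge\partial_sY|^2}\,dt\,ds
\]
of the surfaces $(t,Y(t,s))$.
\end{Definition}

The next two lemmas complete the proof of Theorem~\ref{teo:straight}.

\begin{Lemma}
If there is a system of strips for $\gamma^\pm$ with area $A$, then
$\inf_{u\in\U}\rels(u,\Om)\le A$.
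\end{Lemma}

\begin{proof}
Let $d(t):=\dist(t,\{t_0,\dots,t_n\})$. By (a) and (b), each function $b$
equals $\gamma^+$ at both ends of its column, so $|b-\gamma^+|\le Cd$. Fix a
small $\delta>0$. For $\eps\ge0$ we define $w_\eps$ on each half-line
$\{x_1=t,\ x_2>0\}$, $0\le t\le\ell$, as follows. Starting from $x_2=0$, we
run through the paths $Y(t,\cdot)$ of the column in their order, with the
variable $s$ scaled by the factor $\eps$. After each path we insert a gap of
length $\delta d(t)$. On it $w_\eps$ moves affinely to the initial point of
the next path, or to $\gamma^+(t)$ after the last one. Everywhere else
$w_\eps:=u_\Gamma$.

The gradient of $w_\eps$ is bounded in the gaps, since $|b-\gamma^+|\le Cd$.
By (b), $w_\eps$ is Lipschitz on $\R^2$ for $\eps>0$. By (a), $u:=w_0$ is
continuous off $J$ and belongs to $\U$. Clearly $w_\eps\to u$ in $L^1$.

The gaps of $w_\eps$ are translates of those of $u$. So the area of the graph
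of $w_\eps$ outside the strips is at most $\int_\Om|\M(\grad u)|$. Consider a
strip which has $i$ gaps below it. The corresponding part of the graph is
parametrized by $(t,\ i\delta d(t)+\eps s,\ Y(t,s))$. As $\eps\to0$, its area
tends to at most $\sqrt{1+i^2\delta^2}$ times the area of $(t,Y)$. Since
$\rel=\A$ on Lipschitz maps, lower semicontinuity gives
$\rels(u,\Om)\le(1+C\delta^2)A$, with $C$ independent of $\delta$.
\end{proof}

\begin{Lemma}
For every $\eps>0$ there is a system of strips for $\gamma^\pm$ with area at
most $\aZ(\Gamma)+5\eps$.
\end{Lemma}

\begin{proof}
{\tt Step 1}. Strips satisfying (a).

Let $\tilde\gamma^\pm$ be piecewise affine interpolations of $\gamma^\pm$, so
fine that the two ruled strips joining $\gamma^\pm(t)$ to
$\tilde\gamma^\pm(t)$ have total area at most $\eps$. Let $\tilde\Gamma$ be
the corresponding polygon. By Theorem~\ref{teo:classical}(iii) it bounds an
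integral polyhedral chain $T$ with $\mass(T)\le\aZ(\Gamma)+2\eps$. After a
projection, $T$ lies in $\{0\le t\le\ell\}$. Triangulate so that $T$ and the
graphs of $\tilde\gamma^\pm$ are simplicial. A plane $\{t={\rm const}\}$ meets
$\tilde\Gamma$ in at most two points. Hence, moving slightly the vertices
which are not on $\tilde\Gamma$, we may assume that no triangle lies in such a
plane. The total area of the triangles, with multiplicity, remains at most
$\aZ(\Gamma)+3\eps$.

Let $0=t_0<\dots<t_n=\ell$ be the $t$-coordinates of the vertices. Over
$[t_{j-1},t_j]$, each triangle crossing this slab is a ruled strip between two
of its edges. Form a directed multigraph whose nodes are the edges crossing
the slab, and whose arrows are the oriented triangles, repeated according to
multiplicity. The identity $\partial T=\tilde\Gamma$ says that, up to
reversing all arrows, this is a flow of value one from $\tilde\gamma^-$ to
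$\tilde\gamma^+$. So it splits into a path, possibly trivial, and some cycles.
We concatenate the ruled strips accordingly, and attach to the ends of the
path the two strips leading to $\gamma^\pm$.

We obtain strips which satisfy (a) and have total area at most
$\aZ(\Gamma)+4\eps$. The curves $Y(t_j,\cdot)$ are polygonal. Since neither
$T$ nor $\partial T$ has mass in $\{t=t_j\}$, their sum as a $1$-chain is the
same for the two adjacent columns, and it is zero for $j=0,n$.

\step{2} Passing from one column to the next.

Fix $j$, and let $G\subset\R^2$ be a connected finite union of segments
containing all the curves $Y(t_j,\cdot)$. A \emph{state} is a list
$(q;c_1,\dots,c_k)$, $k\ge0$, where $q$ is a Lipschitz path in $G$ from
$\gamma^-(t_j)$ to $o:=\gamma^+(t_j)$, and the $c_i$ are Lipschitz loops in
$G$. We allow two moves:
\begin{itemize}
\item[-] a Lipschitz homotopy in $G$, with fixed ends for $q$ and free for the
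loops;
\item[-] when all loops are based at $o$, merging the list into the single
path $qc_1\cdots c_k$, or the inverse splitting.
\end{itemize}
As $G$ is a Lipschitz neighbourhood retract, homotopies between Lipschitz
curves in $G$ can be taken Lipschitz.

We claim that two states with the same $1$-chain are linked by finitely many
moves. Bringing the base points to $o$ and merging, we reduce to two single
paths $q,q'$ with the same chain. Then $q^{-1}q'$ is null-homologous in $G$,
so it is a product of commutators in $\pi_1(G,o)$. A commutator can be
appended to $q$ by the moves
\[
(q)\to(qc\,c^{-1})\to(qc;\,c^{-1})\to(qc;\,e\,c^{-1}e^{-1})
\to(q\,c\,e\,c^{-1}e^{-1}).
\]
This proves the claim. We apply it to the states coming from the two columns
adjacent to $t_j$. For $j=0,n$ one of the two states is the constant path.
Inserting constant homotopies, we may assume that the two kinds of moves
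alternate, and that the first and the last are homotopies.

\step{3} Conclusion.

For small $\zeta>0$ let $\lambda$ be the continuous nondecreasing map of
$[0,\ell]$ onto itself which equals $t_j$ on an interval $H_j$ of length
$\zeta$, for $j=0,\dots,n$, and has the same slope, larger than one,
elsewhere. Off the intervals $H_j$ we use the strips $Y(\lambda(t),s)$, whose
area is no larger than before. On $H_j$ we perform the homotopies of
{\tt Step 2} one after the other. The first and the last of them continue the
adjacent strips. As points of the new partition we take $0$, $\ell$ and the
instants of merging and splitting, and we divide each column into equal
rectangles. This is a system of strips for $\gamma^\pm\circ\lambda$, in which
$|\partial_sY|$ is bounded independently of $\zeta$. Over $H_j$ the strips
take values in $G$, so $\partial_tY\wedge\partial_sY=0$ there, and the added
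area is $O(\zeta)$.

It remains to restore the traces. As $\zeta\to0$, the function
$f:=\gamma^+-\gamma^+\circ\lambda$ tends to zero in $W^{1,1}(0,\ell)$. Adding
$f(t)$ to all strips changes the area by at most $C\|\dot f\|_{L^1}$, and
gives a system for $\gamma^+$ and $\gamma^-\circ\lambda+f$. The latter
functions are equi-Lipschitz, agree with $\gamma^-$ at $0$ and $\ell$, and
converge uniformly to $\gamma^-$. So the ruled strip joining them to
$\gamma^-$ has area tending to zero. We attach it below the lowest strip of
every column and rescale $s$. For small $\zeta$ we obtain the required system.
\end{proof}

\section{Appendix 1: facts on Plateau's problem}

The first lemma is standard. We include the proof because our curves need not
be simple.

\begin{Lemma}\label{lem:a}
Let $c,c'$ be continuous rectifiable closed curves.
\begin{itemize}
\item[(i)] For every homeomorphism $h$ of $\partial B$,
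\[
|a(c)-a(c')|\le\|c-c'\circ h\|_\infty\,\big(L(c)+L(c')\big).
\]
In particular $a$ is invariant under weakly monotone reparametrizations.
\item[(ii)] Let $c$ be Lipschitz, and let its restriction to a proper subarc
$I$ be a loop of length $l$. If $c'$ is obtained by making $c$ constant on
$I$, then $a(c')\le a(c)+l^2/(4\pi)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) If $c,c'$ are smooth and $h$ is a diffeomorphism, attach the affine
homotopy between $c$ and $c'\circ h$ to a competitor. If $c\in H^{1/2}$, let
$F$ be its harmonic extension and $c_r:=F(r\,\cdot)|_{\partial B}$. As
$r\to1$, the smooth curves $c_r$ converge uniformly to $c$, and
$L(c_r)\le L(c)$. Attaching an annulus in either direction gives
$|a(c)-a(c_r)|\le\Area(F,\{r<|p|<1\})\to0$. Approximating $h$ uniformly by
diffeomorphisms, we get (i) for curves in $H^{1/2}$. The general case follows,
since a curve is a uniform limit of reparametrizations of its constant speed
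parametrization.

(ii) By Wirtinger's inequality, the cone over a closed constant speed curve of
length $l$, with vertex at the barycentre, has area at most $l^2/(4\pi)$. By
(i), the same bound holds for the least area of the curve which equals $c$ on
$I$ and is constant elsewhere. Glue a competitor for this curve to a
competitor for $c$ along $I$.
\end{proof}

\begin{Lemma}\label{lem:loops}
Let $c,c_j$ be Lipschitz closed curves with $c_j\to c$ in measure and
$\sup_jL(c_j)<\infty$. Let $\eps_j\to0$ and
$\lambda:=\liminf_j\int_{\{|c_j-c|>\eps_j\}}|\dot c_j|$. Then
\[
a(c)\le\limsup_j a(c_j)+\frac{\lambda^2}{4\pi}.
\]
\end{Lemma}

\begin{proof}
Pass to a subsequence realizing $\lambda$. Let
$(\theta_j,c_j\circ\theta_j)$ be a constant speed parametrization of the graph
of $c_j$. A further subsequence converges uniformly to a Lipschitz map
$(\theta,\tilde c)$, where $\theta:\partial B\to\partial B$ is weakly monotone
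of degree one. By Lemma~\ref{lem:a}(i), $a(c_j)\to a(\tilde c)$.

Let $O$ be the open set $\{\tilde c\ne c\circ\theta\}$. If $I\subset O$ is a
compact arc, then $|c_j-c|$ is bounded away from zero on $\theta_j(I)$ for
large $j$. By convergence in measure the length of $\theta_j(I)$ tends to
zero, so $\theta$ is constant on $I$. It follows that $\tilde c$ describes a
loop on each component of $O$. By the lower semicontinuity of length, the
lengths $l_i$ of these loops satisfy $\sum_il_i\le\lambda$. Removing the loops
one at a time, we obtain curves of bounded length converging uniformly to
$c\circ\theta$. By Lemma~\ref{lem:a},
$a(c)=a(c\circ\theta)\le a(\tilde c)+\sum_il_i^2/(4\pi)$.
\end{proof}

\begin{Theorem}\label{teo:classical}
The following statements hold in $\R^3$.
\begin{itemize}
\item[(i)] A rectifiable Jordan curve bounds a conformal harmonic disk of
least area. If the curve projects injectively onto the boundary of a convex
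planar domain, this disk is the graph of a solution of the minimal surface
equation, continuous up to the boundary.
\item[(ii)] A compactly supported integral $1$-cycle $C$ bounds a compactly
supported integral current of mass at most $\mass(C)^2/(4\pi)$.
\item[(iii)] If an integral current $T$ has polyhedral boundary and $\eps>0$,
there is an integral polyhedral chain with the same boundary and mass at most
$\mass(T)+\eps$.
\end{itemize}
\end{Theorem}

\begin{proof}
For (i), due to Douglas and Rad\'o, see \cite[Chapter 4]{DHS}. For (ii),
decompose $C$ into closed curves \cite[4.2.25]{Fe} and use the cones above.
For (iii), the approximation theorem \cite[4.2.20]{Fe} gives a polyhedral
chain $T'$ of almost the same mass such that $\partial T-\partial T'$ bounds a
current of small mass. By the deformation theorem \cite[4.2.9]{Fe}, the latter
can be taken polyhedral.
\end{proof}

\section{Appendix 2: facts on planar maps}

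\begin{Theorem}[\textbf{Isothermal coordinates}]\label{teo:iso}
Let $G$ be a smooth Riemannian metric on $\R^2$, euclidean outside
$\{|x|\le R\}$. There is an orientation preserving smooth diffeomorphism
$\Phi$ of $\R^2$ such that $\Phi^*G$ is a multiple of the euclidean metric at
each point, and $|\Phi(p)-p|\le3R$ for all $p$.
\end{Theorem}

\begin{proof}
Take $\Phi=f^{-1}$, where $f$ is the principal solution of the Beltrami
equation of $G$ \cite[Chapter 5]{AIM}. One has $|f|\le2R$ on $\{|x|\le R\}$
\cite[Section 2.10]{AIM}. Outside this disk $f-{\rm id}$ is holomorphic and
vanishes at infinity, so $|f-{\rm id}|\le3R$ everywhere.
\end{proof}

\begin{Theorem}[\textbf{Limits of diffeomorphisms}]\label{teo:comp}
Let $\phi_k$ be orientation preserving diffeomorphisms of $\R^2$, bounded in
$W^{1,2}_{\rm loc}$, with $\sup_k\|\phi_k-{\rm id}\|_\infty<\infty$. A
subsequence converges locally uniformly and weakly in $W^{1,2}_{\rm loc}$ to a
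monotone map $\phi$, and $\det\grad\phi_k\rightharpoonup\det\grad\phi$ weakly
in $L^1_{\rm loc}$.
\end{Theorem}

\begin{proof}
A homeomorphism has the same oscillation on a disk and on its boundary, so
equicontinuity follows from the Courant--Lebesgue lemma
\cite[Chapter 4]{DHS}. The limit is at bounded distance from the identity,
hence proper and of degree one, and the convergence is uniform on the Riemann
sphere. A uniform limit of homeomorphisms of the sphere has connected fibres
\cite[Chapter IX]{Wh}. The last assertion is M\"uller's theorem on
nonnegative Jacobians \cite{Mu}.
\end{proof}

\begin{Theorem}[\textbf{Harmonic extensions}]\label{teo:harm}
Let $U\subset\R^2$ be a bounded simply connected domain and
$f\in C(\overline U;\R^2)\cap W^{1,2}(U;\R^2)$.
\begin{itemize}
\item[(i)] There is $h\in C(\overline U;\R^2)$, harmonic in $U$ and equal to
$f$ on $\partial U$. It satisfies $h-f\in W^{1,2}_0(U;\R^2)$ and
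$\|\grad h\|_{L^2(U)}\le\|\grad f\|_{L^2(U)}$.
\item[(ii)] If $U$ is smooth and $f$ maps $\partial U$ by a smooth
diffeomorphism onto the boundary of a smooth convex domain $C$, then $h$ is a
diffeomorphism of $\overline U$ onto $\overline C$.
\end{itemize}
\end{Theorem}

\begin{proof}
For (i) see \cite[Section 3]{IO}. Statement (ii) is the
Rad\'o--Kneser--Choquet theorem with its boundary version; see
\cite[Section 2.2]{IKO}.
\end{proof}

\begin{Theorem}[\textbf{Smoothing of homeomorphisms}]\label{teo:IKO}
An orientation preserving homeomorphism of class $W^{1,2}$ between two bounded
planar open sets is the limit, uniformly and in $W^{1,2}$, of smooth
diffeomorphisms between the same sets.
\end{Theorem}

\begin{proof}
See \cite[Theorem 1.1]{IKO}.
\end{proof}

\end{document}
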